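\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Global superconvergence for triangular arrays]{Global superconvergence, with optimal exponents, for triangular arrays of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For free triangular arrays whose rows are not identically distributed, convergence of densities has been known on compact intervals where the limit density is positive. We prove uniform convergence on the whole line, outside a neighborhood of the finitely many points where the limiting Cauchy transform is infinite. The densities are uniformly H\"older continuous of order $1/3$, the error is bounded by the fourth root of the L\'evy distance, and both exponents are optimal. The array need not be infinitesimal. The same estimates hold for products on the half-line and on the circle.
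\end{abstract}
\subjclass[2020]{46L54}
\keywords{free convolution, superconvergence, H\"older regularity}
\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be free copies of a bounded selfadjoint variable with mean zero and variance one. Voiculescu \cite{V} proved that the law of
\[
\frac{X_1+\cdots+X_n}{\sqrt n}
\]
tends weakly to the semicircular law. Bercovici and Voiculescu \cite{BV95} found that these laws eventually have densities, and that the densities converge uniformly. They named this behavior \emph{superconvergence}. Wang \cite{Wang} dispensed with boundedness. Bercovici, Wang, and Zhong treated all nondegenerate limits of infinitesimal arrays with identically distributed rows, for sums \cite{BWZ1} and, following \cite{AWZ}, for products \cite{BWZ2}. They obtained uniform convergence outside a neighborhood of at most one point. When the rows are not identically distributed, the known result is the local theorem of Bercovici, Ho, Wang, and Zhong \cite{BHWZ}: the densities and their derivatives converge on compact intervals where the limit density is positive. This leaves out the edges, cusps, gaps, and tails of the limit law. The stability theorems of Kargin \cite{K} and of Bao, Erd\H{o}s, and Schnelli \cite{BES}, which concern two summands, are restricted in the same way.

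In this paper we remove that restriction and find the optimal rate. Suppose that the laws $\nu_n$ of the row sums of an infinitesimal array converge to a law $\nu$ that is not a point mass. Let $E\subset\RR$ be a closed set avoiding the point, if there is one, at which the Cauchy transform of $\nu$ is infinite. We show that, for large $n$, the measures $\nu_n$ and $\nu$ have densities $p_n$ and $p$ on $E$, and
\[
|p_n(x)-p_n(x')|\le C|x-x'|^{1/3},\qquad |p_n(x)-p(x)|\le C\,L(\nu_n,\nu)^{1/4},\qquad x,x'\in E,
\]
where $L$ is the L\'evy distance. Neither exponent can be increased. In fact, Theorem \ref{thm:add} requires neither infinitesimality nor infinite divisibility. It only excludes arrays in which the limit is produced by a single entry, or by two entries that approach translates of one two-point measure. Proposition \ref{prop:necessary} shows that these must be excluded. We also find that the free convolution of any two nondegenerate measures has a density that is H\"older continuous of order $1/3$ away from a finite set. The cube root appears in Biane's work \cite{Bi97} when one of the measures is semicircular, and in \cite{BWZ2} when one of them is infinitely divisible.

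The hypothesis on Stolz angles used in \cite{BHWZ} cannot give a global result (Remark \ref{rem:stolz}). We instead cut each row into two parts, as Kargin \cite{K} did for identically distributed rows, and view the subordination functions as fixed points, as in \cite{BB07}. Belinschi, Bercovici, and Ho \cite{BBH1} derived the boundary continuity of these functions from Heins' theorem on the continuity of Denjoy--Wolff points. Our argument is a quantitative counterpart of theirs. It leads to a differential inequality of the kind used in \cite{Bi97,AEK}. The last two sections prove the corresponding estimates for products. They include convergence to the Haar measure of the circle, which is not covered in \cite{BHWZ}. We discuss optimality only for sums.

\section{Additive convolution and global superconvergence}\label{sec:add}

Apart from those in integral representations, all measures are Borel probability measures, and they carry the weak topology. A measure is \emph{degenerate} if it is a point mass. The letters $c$ and $C$ denote positive constants that may change from line to line.

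Let $\HH$ be the open upper half-plane. We use the chordal distance on $\CC\cup\{\infty\}$, the spherical derivative, and the spherical height above the real line:
\[
\chi(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}},\qquad u^{\#}=\frac{|u'|}{1+|u|^2},\qquad \tau(w)=\frac{\Im w}{1+|w|^2}.
\]
Then $(1/u)^\#=u^\#$ and $|\tau(a)-\tau(b)|\le\chi(a,b)$. Also, $\chi(u(z),u(z'))$ is at most the integral of $u^\#$ along any path from $z$ to $z'$. The hyperbolic distance $d$ on $\HH$, with density $1/\Im w$, satisfies
\[
e^{d(w,w')}\le4\cosh^2\frac{d(w,w')}2=\frac{|w-\overline{w'}|^2}{\Im w\,\Im w'},\qquad\cosh d(i,w)=\frac1{2\tau(w)}.
\]
For an analytic map $u:\HH\to\HH$, the Schwarz--Pick lemma therefore gives
\begin{gather}
|u'(w)|\le\frac{\Im u(w)}{\Im w},\quad\text{that is,}\quad u^\#(w)\le\frac{\tau(u(w))}{\Im w},\label{eq:SP1}\\
\frac{|u(w)-\overline{u(w')}|^2}{\Im u(w)\,\Im u(w')}\le\frac{|w-\overline{w'}|^2}{\Im w\,\Im w'},\label{eq:SP2}\\
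\tau(u(w))\ge\tau(u(i))\,\tau(w).\label{eq:SP3}
\end{gather}
The last inequality follows from $d(i,u(w))\le d(i,u(i))+d(i,w)$ and $\cosh(a+b)\le2\cosh a\cosh b$. The following estimate is used for all three convolutions.

\begin{lem}\label{lem:fixed}
Let $\Phi:\HH\to\HH$ be analytic, with a fixed point $\omega\in\HH$. Then
\[
|1-\Phi'(\omega)|\ge\frac{2\,\Im w\,|\Phi(w)-w|}{(1+|w|^2)^2}\,\tau(\omega)^2,\qquad w\in\HH.
\]
\end{lem}

\begin{proof}
The Nevanlinna representation $\Phi(w)=aw+b+\int\frac{1+tw}{t-w}\,d\sigma(t)$ and the equation $\Phi(\omega)=\omega$ give
\[
\frac{\Phi(w)-\omega}{w-\omega}=a+\int\frac{(1+t^2)\,d\sigma(t)}{(t-w)(t-\omega)},\qquad1=a+\int\frac{(1+t^2)\,d\sigma(t)}{|t-\omega|^2}.
\]
Subtracting, we obtain
\begin{equation}\label{eq:BP}
\Phi(w)-w=(w-\omega)(w-\overline\omega)q(w),\qquad q(w)=\int\frac1{t-w}\,\frac{(1+t^2)\,d\sigma(t)}{|t-\omega|^2}.
\end{equation}
In particular, $|1-\Phi'(\omega)|=2\Im\omega\,|q(\omega)|$. We may assume that $\sigma\ne0$, so $q$ maps $\HH$ to $\HH$. By \eqref{eq:SP1}, $|q'(w)/q(w)|\le1/\Im w$, and hence $|q(w)|\le e^{d(w,\omega)}|q(\omega)|$. Thus
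\[
|\Phi(w)-w|\le|w-\overline\omega|^2|q(w)|\le\frac{|w-\overline\omega|^4}{2\,\Im w\,(\Im\omega)^2}\,|1-\Phi'(\omega)|.
\]
It remains to note that $|w-\overline\omega|^2\le(1+|w|^2)(1+|\omega|^2)$.
\end{proof}

\begin{rem}\label{rem:fixed}
Formula \eqref{eq:BP} is the half-plane form of the Berkson--Porta representation \cite{BerP}; see \cite{CS} for a related rigidity inequality. We mostly use the lemma in the following form. If self-maps $\Phi_n$ of $\HH$ have fixed points $\omega_n$ with $|1-\Phi_n'(\omega_n)|=o(\tau(\omega_n)^2)$, then $\Phi_n$ converges pointwise to the identity. The same holds in the unit disk, with $1-|\omega_n|^2$ in place of $\tau(\omega_n)$, because $2\tau(w)\le1-|(w-i)/(w+i)|^2\le4\tau(w)$.
\end{rem}

For a measure $\mu$ on $\RR$ and $z\in\HH$, set
\[
G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad h_\mu(z)=F_\mu(z)-z.
\]
Weak convergence of measures implies locally uniform convergence of these functions. If $G_\mu$ extends continuously, with finite values, to an open subset of $\RR$, then $\mu$ is absolutely continuous there with density $-\pi^{-1}\Im G_\mu$. We write $L$ for the L\'evy distance and recall from \cite[Proposition 4.13]{BV93} that
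\begin{equation}\label{eq:levy}
L(\rho_1\boxplus\rho_2,\mu_1\boxplus\mu_2)\le L(\rho_1,\mu_1)+L(\rho_2,\mu_2).
\end{equation}
The first half of the next lemma is a classical argument of Hardy and Littlewood.

\begin{lem}\label{lem:holder}
Suppose that $G_\mu^\#(z)$ and $G_{\mu'}^\#(z)$ are at most $A(\Im z)^{-2/3}$ for all $z\in\HH$. Then $G_\mu$ and $G_{\mu'}$ extend to continuous maps $\HH\cup\RR\to\CC\cup\{\infty\}$, and for $z,z'\in\HH\cup\RR$,
\[
\chi(G_\mu(z),G_\mu(z'))\le7A|z-z'|^{1/3},\qquad\chi(G_\mu(z),G_{\mu'}(z))\le(6A+9)L(\mu,\mu')^{1/4}.
\]
\end{lem}

\begin{proof}
Integration along a vertical segment gives
\begin{equation}\label{eq:vertical}
\chi(G_\mu(z),G_\mu(z+iy))\le3Ay^{1/3},\qquad y>0.
\end{equation}
If $y=|z-z'|$, the segment from $z+iy$ to $z'+iy$ contributes at most $Ay^{1/3}$. This proves the first inequality on $\HH$, and the extension follows.

Put $L=L(\mu,\mu')\le1$. The distribution functions of $\mu$ and $\mu'$ differ at $t$ by at most $L+\mu([t-L,t+L])$. For a smooth function $K$ with integrable derivative, integration by parts yields
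\begin{equation}\label{eq:parts}
\Big|\int K\,d\mu-\int K\,d\mu'\Big|\le L\int|K'(t)|\,dt+\int\!\!\int_{s-L}^{s+L}|K'(t)|\,dt\,d\mu(s).
\end{equation}
Take $K(t)=1/(w-t)$ with $y=\Im w\ge L$. Then $|K'(t)|\le4|K'(s)|$ for $|t-s|\le L$, so the right-hand side is at most $(\pi+8|G_\mu(w)|)L/y$. Hence $\chi(G_\mu(w),G_{\mu'}(w))\le9L/y$. Now choose $w=z+iL^{3/4}$ and apply \eqref{eq:vertical} to both measures.
\end{proof}

The subordination theorem \cite{Bi98,BB07} associates to measures $\rho_1,\rho_2$ two analytic maps $\omega_1,\omega_2:\HH\to\HH$ such that $F=F_{\rho_1\boxplus\rho_2}$ satisfies
\[
F(z)=F_{\rho_1}(\omega_1(z))=F_{\rho_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\]
We usually suppress the argument $z$. With $h_j=h_{\rho_j}$, we have
\begin{equation}\label{eq:sub}
\omega_2=z+h_1(\omega_1),\qquad\omega_1=z+h_2(\omega_2),\qquad\Im z\le\Im\omega_j\le\Im F\le\Im\omega_1+\Im\omega_2.
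\end{equation}
Put $G=1/F$. Then $\int|\omega_j-t|^{-2}d\rho_j(t)=|G|^2\,\Im F/\Im\omega_j$. By the Schwarz inequality, every Borel set $U\subset\RR$ satisfies
\begin{equation}\label{eq:CS}
|G|\le\int_{\RR\setminus U}\frac{d\rho_j(t)}{|\omega_j-t|}+\Big(\rho_j(U)\frac{\Im F}{\Im\omega_j}\Big)^{1/2}|G|.
\end{equation}

If $\mu$ is nondegenerate, then $h_\mu$ maps $\HH$ to $\HH$. Since $h_\mu(iy)=o(y)$ as $y\to\infty$, this map is an automorphism of $\HH$ exactly when
\begin{equation}\label{eq:twopoint}
h_\mu(w)=-m-\frac v{w-m-b},\qquad m,b\in\RR,\quad v>0.
\end{equation}
This happens exactly when $\mu$ is a \emph{two-point measure}, that is, when its support consists of two points. Translating $\mu$ changes $m$ and preserves $b$ and $v$. We call a pair $(\mu_1,\mu_2)$ \emph{regular} if both measures are nondegenerate and they are not translates of one and the same two-point measure.

\begin{prop}\label{prop:add}
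Every regular pair $(\mu_1,\mu_2)$ has a neighborhood $\mathcal U$ and a constant $C$ such that, for $(\rho_1,\rho_2)\in\mathcal U$, the function $F=F_{\rho_1\boxplus\rho_2}$ satisfies
\begin{equation}\label{eq:key}
F^\#(z)\,\tau(F(z))^2\le C,\qquad z\in\HH.
\end{equation}
Consequently, $G_{\rho_1\boxplus\rho_2}^\#(z)\le C^{1/3}(\Im z)^{-2/3}$ on $\HH$.
\end{prop}

\begin{proof}
Choose $\mathcal U$ and $R>0$ so that $\tau(h_j(i))\ge c$ and $\rho_j([-R,R])\ge7/8$ throughout $\mathcal U$. Set $D=1-h_1'(\omega_1)h_2'(\omega_2)$. We claim that, after shrinking $\mathcal U$,
\begin{equation}\label{eq:D}
|D|\ge c\,\tau(\omega_j)^2,\qquad z\in\HH,\quad j=1,2.
\end{equation}
By symmetry, it suffices to treat $j=1$. The map $\Phi(w)=z+h_2(z+h_1(w))$ fixes $\omega_1$, and $D=1-\Phi'(\omega_1)$. If the claim fails, Remark \ref{rem:fixed} provides pairs $(\rho_{1,n},\rho_{2,n})\to(\mu_1,\mu_2)$ and points $z_n\in\HH$ for which the corresponding maps $\Phi_n$ tend to the identity.

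We have $\Phi_n(i)=F_{\rho_{2,n}}(z_n+u_n)-u_n$, where $u_n=h_{\rho_{1,n}}(i)$ converges in $\HH$. If $z_n\to\infty$ along a subsequence, tightness gives $G_{\rho_{2,n}}(z_n+u_n)\to0$, so $\Phi_n(i)\to\infty$. We may therefore assume that $z_n\to x\in\HH\cup\RR$. Then $(x+h_{\mu_2})\circ(x+h_{\mu_1})$ is the identity. It follows that $x$ is real and, by the case of equality in the Schwarz--Pick lemma, that both maps are automorphisms. Write them as in \eqref{eq:twopoint}. The inverse of $x+h_{\mu_1}$ is $w\mapsto m_1+b_1-v_1/(w-x+m_1)$. Comparison with $x+h_{\mu_2}$ gives $v_1=v_2$ and $b_1=b_2=x-m_1-m_2$. This contradicts regularity and proves \eqref{eq:D}.

Fix $z\in\HH$ and put $y_j=\Im\omega_j$. Label the measures so that $y_1\ge y_2$; then $\Im F\le2y_1$. If $|\omega_1|>R$, then \eqref{eq:CS} with $U=\RR\setminus[-R,R]$ gives $|G|\le(|\omega_1|-R)^{-1}+|G|/2$. Thus, in all cases,
\begin{equation}\label{eq:compare}
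|\omega_1|\le R+2|F|,\qquad\text{and hence}\qquad\tau(F)\le C\tau(\omega_1).
\end{equation}
By \eqref{eq:SP3}, $y_2\ge\tau(h_1(\omega_1))\ge c\,\tau(\omega_1)$. Therefore \eqref{eq:SP1} and \eqref{eq:compare} yield
\[
|h_1'(\omega_1)|\le\frac{y_2}{y_1}\le1,\qquad|h_2'(\omega_2)|\le\frac{y_1}{y_2}\le C(1+|\omega_1|^2)\le C(1+|F|^2).
\]
Differentiating \eqref{eq:sub}, we conclude that
\[
|F'|=\frac{|1+h_1'(\omega_1)|\,|1+h_2'(\omega_2)|}{|D|}\le\frac{C(1+|F|^2)}{\tau(F)^2},
\]
which is \eqref{eq:key}. Finally, $G^\#=F^\#$, and $(F^\#)^3\le F^\#\tau(F)^2/(\Im z)^2$ by \eqref{eq:SP1}.
\end{proof}

This settles the case of two summands.

\begin{cor}\label{cor:pairs}
Let $\mu_1,\mu_2$ be measures on $\RR$, and set $\nu=\mu_1\boxplus\mu_2$.
\begin{enumerate}
\item If $\mu_1,\mu_2$ are nondegenerate, then $\chi(G_\nu(z),G_\nu(z'))\le C|z-z'|^{1/3}$ on $\HH\cup\RR$.
\item If $(\mu_1,\mu_2)$ is regular, then for all measures $\rho_1,\rho_2$,
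\[
\sup_{\HH}\chi(G_{\rho_1\boxplus\rho_2},G_\nu)\le C\big(L(\rho_1,\mu_1)+L(\rho_2,\mu_2)\big)^{1/4}.
\]
\item If $(\mu_1,\mu_2)$ is not regular, this supremum does not tend to zero as $(\rho_1,\rho_2)\to(\mu_1,\mu_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
For regular pairs, (1) and (2) follow from Proposition \ref{prop:add}, Lemma \ref{lem:holder}, and \eqref{eq:levy}; outside $\mathcal U$ we use $\chi\le1$.

Suppose that one measure is degenerate, say $\mu_2=\delta_0$. Choose $x\in\RR$ at which $G_{\mu_1}$ has a finite vertical limit. The pairs $((1-\varepsilon)\mu_1+\varepsilon\delta_x,\delta_0)$ prove (3).

In the remaining case we may assume that $h_{\mu_1}(w)=h_{\mu_2}(w)=-v/(w-b)$. Take $\rho_1=\mu_1$ and $h_{\rho_2}(w)=-v'/(w-b)$. Then \eqref{eq:sub} reads $(\omega_2-z)(\omega_1-b)=-v$ and $(\omega_1-z)(\omega_2-b)=-v'$. The sum and the difference of these equations lead to
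\[
(F(z)-b)^2=(z-b)^2-2(v+v')+\frac{(v-v')^2}{(z-b)^2}.
\]
Thus $F(b)=\infty$ if $v'\ne v$, while $F_\nu(b)=b+2i\sqrt v$. This proves (3). For $v'=v$ we have $|F'|(\Im F)^2\le|z-b|\,|F-b|\le|F-b|^2+4v$. This implies \eqref{eq:key} for $F_\nu$, and (1) follows.
\end{proof}

In the last case, the approximating densities vanish at $b$ although the limit density is positive there. The special role of two-point measures was already noticed in \cite[Section 7]{BES}.

When $G_\nu$ extends continuously to $\HH\cup\RR$, we write $Z_\nu=\{x\in\RR:G_\nu(x)=\infty\}$. Part (1) of the next lemma goes back to Belinschi \cite{Bel14}, and part (2) is close to results of \cite{K,BES}. We include proofs since no restriction on the supports is available here.

\begin{lem}\label{lem:bulk}
Let $(\mu_1,\mu_2)$ be regular, and set $\nu=\mu_1\boxplus\mu_2$.
\begin{enumerate}
\item Each point of $Z_\nu$ has the form $a_1+a_2$ with $\mu_1(\{a_1\})+\mu_2(\{a_2\})\ge1$. In particular, $Z_\nu$ is finite.
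\item Suppose that $x\in\RR$, $F_\nu(x)\in\HH$, and $\rho_{j,n}\to\mu_j$ for $j=1,2$. Then, for large $n$, the functions $G_{\rho_{1,n}\boxplus\rho_{2,n}}$ continue analytically to a fixed disk centered at $x$, and they converge uniformly on that disk.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_1,\omega_2$ be the subordination functions of $(\mu_1,\mu_2)$, and let $z\to x\in\RR$ along a sequence in $\HH$. We pass to subsequences freely, and we may assume that $\Im\omega_1\ge\Im\omega_2$, so \eqref{eq:compare} holds.

(1) If $F_\nu(x)=0$, then $\omega_1$ and $\omega_2=F_\nu+z-\omega_1$ are bounded. By \eqref{eq:sub}, we may assume that $\omega_j\to a_j\in\RR$ and $\Im\omega_j/\Im F_\nu\to s_j$, where $a_1+a_2=x$ and $s_1+s_2\ge1$. Dividing \eqref{eq:CS} by $|G_\nu|\to\infty$, we get $\mu_j(U)\ge s_j$ for every neighborhood $U$ of $a_j$. This proves the first assertion. If $s<1$ is the largest mass of an atom of $\mu_1$ or $\mu_2$, then $\mu_j(\{a_j\})\ge1-s$. There are only finitely many such atoms.

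(2) By \eqref{eq:compare}, we may assume that $\omega_1\to w_0\in\HH$. The function $\Phi(z,w)=z+h_{\mu_2}(z+h_{\mu_1}(w))$ is analytic near $(x,w_0)\in\CC^2$. We have $\Phi(x,w_0)=w_0$, and $\partial_w\Phi(x,w_0)\ne1$ by \eqref{eq:D}. The corresponding functions $\Phi_n$ converge to $\Phi$ uniformly near $(x,w_0)$. Rouch\'e's theorem gives a disk $B$ centered at $x$ and a closed disk $B'\subset\HH$ centered at $w_0$ with the following property: for $z\in B$ and large $n$, $\Phi_n(z,\cdot)$ has exactly one fixed point $w_n(z)$ in $B'$, and $w_n$ is analytic. A self-map of $\HH$ other than the identity has at most one fixed point. Hence $w_n$ agrees on $B\cap\HH$ with the first subordination function of $(\rho_{1,n},\rho_{2,n})$. The functions $G_{\rho_{1,n}}\circ w_n$ are the required continuations. They are uniformly bounded, so Vitali's theorem gives uniform convergence on a smaller disk.
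\end{proof}

We now turn to an array $\{\mu_{n,\ell}:n\ge1,\ 1\le\ell\le k_n\}$ of measures on $\RR$, and set
\[
\nu_n=\mu_{n,1}\boxplus\cdots\boxplus\mu_{n,k_n}.
\]
Put $\Delta(\rho)=\inf_aL(\rho,\delta_a)$. This function is continuous and translation invariant, and it vanishes only at point masses. A sequence $\rho_n$ is \emph{negligible} if $\Delta(\rho_n)\to0$, that is, if suitable translates of $\rho_n$ tend to $\delta_0$. The array is \emph{dominated} if, along some subsequence of rows, one can delete either
\begin{enumerate}
\item[(a)] one entry, or
\item[(b)] two entries, suitable translates of which converge to the same two-point measure,
\end{enumerate}
so that the convolutions of the remaining entries form a negligible sequence. The empty convolution is $\delta_0$.

To split the rows, we need three known properties of free convolution.
\begin{enumerate}
\item[(P1)] Convolution is jointly continuous.
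\item[(P2)] If $\rho_n\boxplus\rho_n'$ converges, then suitable translates of $\rho_n$ have a convergent subsequence.
\item[(P3)] A convolution of two nondegenerate measures is not a two-point measure.
\end{enumerate}
Property (P1) follows from \eqref{eq:levy}. For (P2) (compare \cite{Wi}), fix $\varepsilon<1/4$ and choose $y>0$ such that $-y\Im G_{\rho_n\boxplus\rho_n'}(iy)\ge1-\varepsilon$ for all $n$. The point $\omega=\omega_1(iy)$ satisfies $y\le\Im\omega\le2y$ by \eqref{eq:sub}, and $\int(\Im\omega)^2|\omega-t|^{-2}d\rho_n(t)\ge1-\varepsilon$. Thus $\rho_n$ gives mass at least $1-2\varepsilon$ to an interval of length $4y$, and centering at medians produces a tight sequence.

For (P3), recall from \cite[Theorem 7.4]{BV98} that each atom of $\mu_1\boxplus\mu_2$ has the form $a+b$, with mass $\mu_1(\{a\})+\mu_2(\{b\})-1$. Two distinct atoms $a+b$ and $a'+b'$ of total mass one would give $\mu_1(\{a\})+\mu_1(\{a'\})+\mu_2(\{b\})+\mu_2(\{b'\})=3$. If, say, $a\ne a'$, this forces $\mu_2$ to be degenerate.

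\begin{lem}\label{lem:split}
Suppose that the array is not dominated and that $\nu_n\to\nu$. Every subsequence has a further subsequence along which $\nu_n=\rho_{1,n}\boxplus\rho_{2,n}$, where $(\rho_{1,n},\rho_{2,n})$ converges to a regular pair with convolution $\nu$.
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,k_n\}$, let $\nu_{n,S}$ be the convolution of the entries indexed by $S$. We first show that any array with convergent row convolutions satisfies, along a subsequence, one of the following.
\begin{enumerate}
\item[(I)] Deleting one suitable entry from each row leaves a negligible sequence.
\item[(II)] For some sets $S_n$ and numbers $a_n$, both $\nu_{n,S_n}\boxplus\delta_{a_n}$ and $\nu_{n,S_n^c}\boxplus\delta_{-a_n}$ converge to nondegenerate measures.
\end{enumerate}
Put
\[
\varepsilon_n=\max_S\min\{\Delta(\nu_{n,S}),\Delta(\nu_{n,S^c})\}.
\]
Suppose that $\varepsilon_n\to0$. Let $\ell$ be the first index with $\Delta(\nu_{n,\{1,\dots,\ell\}})>\varepsilon_n$, or $\ell=k_n$ if there is none. Then $\Delta(\nu_{n,\{1,\dots,\ell-1\}})$ and $\Delta(\nu_{n,\{\ell+1,\dots,k_n\}})$ are at most $\varepsilon_n$, and (P1) gives (I).

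Otherwise, along a subsequence, there are sets $S_n$ for which $\Delta(\nu_{n,S_n})$ and $\Delta(\nu_{n,S_n^c})$ are bounded away from zero. By (P2), we may assume that $\nu_{n,S_n}\boxplus\delta_{a_n}$ and $\nu_{n,S_n^c}\boxplus\delta_{b_n}$ converge, necessarily to nondegenerate limits. Since $\nu_n$ and $\nu_n\boxplus\delta_{a_n+b_n}$ both converge, $a_n+b_n$ has a convergent subsequence. We may then replace $b_n$ by $-a_n$, which gives (II).

For the given array, (I) is impossible, so (II) holds. Suppose that the limit pair is not regular. Both limits are then translates of a two-point measure $\beta$. Apply the alternative to the subarray indexed by $S_n$, with $\delta_{a_n}$ absorbed into one entry. By (P1) and (P3), (II) is impossible for this subarray. Hence $\nu_{n,S_n\setminus\{\ell_n\}}$ is negligible along a subsequence, for some $\ell_n\in S_n$. By (P2), translates of $\mu_{n,\ell_n}$ converge along a further subsequence, and by (P1) the limit is a translate of $\beta$. The same reasoning applies to $S_n^c$. The array is therefore dominated, a contradiction.
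\end{proof}

\begin{thm}\label{thm:add}
Suppose that the array $\{\mu_{n,\ell}\}$ is not dominated and that $\nu_n\to\nu$. Then $G_\nu$, and $G_{\nu_n}$ for large $n$, extend to continuous maps $\HH\cup\RR\to\CC\cup\{\infty\}$, the set $Z_\nu$ is finite, and the following hold.
\begin{enumerate}
\item There is a constant $C$ such that, for large $n$ and all $z,z'\in\HH\cup\RR$,
\[
\chi(G_{\nu_n}(z),G_{\nu_n}(z'))\le C|z-z'|^{1/3},\qquad\chi(G_{\nu_n}(z),G_\nu(z))\le C\,L(\nu_n,\nu)^{1/4}.
\]
\item Let $E\subset\RR$ be closed, possibly unbounded, and disjoint from $Z_\nu$. For large $n$, the measures $\nu_n$ and $\nu$ are absolutely continuous near $E$, with continuous densities $p_n$ and $p$ such that
\[
|p_n(x)-p_n(x')|\le C_E|x-x'|^{1/3},\qquad|p_n(x)-p(x)|\le C_E\,L(\nu_n,\nu)^{1/4}
\]
for $x,x'\in E$. Moreover, $p_n\to p$ in $L^r(E)$ for $1\le r\le\infty$. If $\nu$ has no atoms, then $\nu_n\to\nu$ in total variation.
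\item Let $J\subset\RR\setminus Z_\nu$ be a compact interval on which $p>0$. Then $p_n$ is real-analytic near $J$ for large $n$, and each derivative of $p_n$ converges uniformly on $J$ to that of $p$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:split}, $\nu$ is the convolution of a regular pair. Thus Proposition \ref{prop:add} applies to $\nu$, and $Z_\nu$ is finite by Lemma \ref{lem:bulk}. Set
\[
A_n=\sup_{z\in\HH}(\Im z)^{2/3}G_{\nu_n}^\#(z)\in[0,\infty].
\]
By Lemma \ref{lem:split} and Proposition \ref{prop:add}, every subsequence of $A_n$ has a bounded subsequence. Hence $\limsup_nA_n<\infty$, and Lemma \ref{lem:holder} gives the extensions and (1).

For fixed $y>0$, $G_\nu(x+iy)\to0$ as $|x|\to\infty$. By \eqref{eq:vertical}, $G_\nu(x)\to0$ as well. So $G_\nu$ is bounded on a closed neighborhood of $E$ in $\RR$. By (1), the functions $G_{\nu_n}$ are uniformly bounded there for large $n$. Since $\chi$ is comparable to the Euclidean distance on bounded sets, the estimates in (2) follow. Uniform convergence and tightness give convergence in $L^1(E)$, and hence in every $L^r(E)$. If $\nu$ has no atoms, then $\limsup_n\nu_n(V)\le\nu(V)$ is arbitrarily small for small closed neighborhoods $V$ of $Z_\nu$. This gives convergence in total variation.

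Finally, Lemmas \ref{lem:split} and \ref{lem:bulk} and the compactness of $J$ show that every subsequence has a further subsequence along which (3) holds. Therefore (3) holds for the whole sequence.
\end{proof}

Recall that the array is \emph{infinitesimal} if $\max_\ell L(\mu_{n,\ell},\delta_0)\to0$.

\begin{cor}\label{cor:add}
Let $\{\mu_{n,\ell}\}$ be infinitesimal, let $c_n\in\RR$, and suppose that $\nu_n=\delta_{c_n}\boxplus\mu_{n,1}\boxplus\cdots\boxplus\mu_{n,k_n}$ converges to a nondegenerate measure $\nu$. Then all conclusions of Theorem \ref{thm:add} hold, and $Z_\nu$ has at most one point. If $Z_\nu$ is empty, as it is for a semicircular law, one can take $E=\RR$.
\end{cor}

\begin{proof}
Absorb $\delta_{c_n}$ into one entry. If the resulting array were dominated, a subsequence of $\nu_n$ would be the convolution of at most three negligible sequences, and $\nu$ would be degenerate. So the theorem applies. The limit $\nu$ is $\boxplus$-infinitely divisible \cite{BP}, and therefore $F_\nu$ is injective on $\HH\cup\RR$ \cite[Proposition 2.2]{BWZ1}.
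\end{proof}

The rest of this section shows that these results are sharp. We begin with the hypothesis.

\begin{prop}\label{prop:necessary}
Suppose that the array is dominated and that $\nu_n\to\nu$. One can change at most two entries in each row, by amounts that tend to zero in the L\'evy distance, so that the new row convolutions $\wt\nu_n$ still converge to $\nu$ but $\sup_\HH\chi(G_{\wt\nu_n},G_\nu)$ does not tend to zero.
\end{prop}

\begin{proof}
Translations can be moved from one entry of a row to another. We may thus write, along a subsequence, $\nu_n=\rho_{1,n}\boxplus\rho_{2,n}\boxplus\sigma_n$, where $\sigma_n\to\delta_0$ and $(\rho_{1,n},\rho_{2,n})$ converges to a pair that is not regular. Here the $\rho_{j,n}$ are the deleted entries, with $\rho_{2,n}=\delta_0$ in case (a). The proof of Corollary \ref{cor:pairs}(3) provides pairs $(\lambda_{1,m},\lambda_{2,m})$ with the same limit, where $\lambda_{2,m}=\delta_0$ in case (a), and points $z_m\in\HH$ such that
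\[
\chi(G_{\lambda_{1,m}\boxplus\lambda_{2,m}}(z_m),G_\nu(z_m))>c.
\]
By (P1), we can choose $n_1<n_2<\cdots$ so that this inequality persists for $\lambda_{1,m}\boxplus\lambda_{2,m}\boxplus\sigma_{n_m}$. Replace $\rho_{j,n_m}$ by $\lambda_{j,m}$.
\end{proof}

The next two remarks use the Voiculescu transform $\varphi_\mu(w)=F_\mu^{-1}(w)-w$. For a $\boxplus$-infinitely divisible measure $\mu$, it is defined on all of $\HH$, and $F_\mu$ is the inverse of $w+\varphi_\mu(w)$ restricted to $\{w\in\HH:w+\varphi_\mu(w)\in\HH\}$; see \cite{BV93,BWZ1}.

\begin{rem}\label{rem:sharp}
The exponents $1/3$ and $1/4$ are optimal, even for infinitesimal arrays with identically distributed rows. For $0\le\varepsilon\le1$, let $\lambda_\varepsilon$ be the $\boxplus$-infinitely divisible measure with
\[
\varphi_{\lambda_\varepsilon}(w)=\frac1{2(w-1)}+\frac1{2(w-3)}+\frac\varepsilon{w-2}.
\]
Let row $n$ consist of $n$ copies of the $n$th convolution root of $\lambda_{1/n}$. These entries have mean zero and variance at most $2/n$. We have $\nu_n=\lambda_{1/n}$ and $\nu=\lambda_0$. The term $\varepsilon/(w-2)$ corresponds to a centered free Poisson law with an atom of mass $1-\varepsilon/4$ at $-\varepsilon/2$. So \eqref{eq:levy} gives $L(\nu_n,\nu)\le1/(2n)$.

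The function $u=F_{\lambda_\varepsilon}(z)-2$ satisfies
\[
z-2=\frac{u^3}{u^2-1}+\frac\varepsilon u.
\]
For $u=iy$, the right-hand side equals $i(y^3/(1+y^2)-\varepsilon/y)$. Thus $u$ is purely imaginary when $\Re z=2$, and $F_{\lambda_\varepsilon}(2)=2+iy_\varepsilon$ with $y_\varepsilon^4=\varepsilon(1+y_\varepsilon^2)$. For $\varepsilon=0$, it also follows that $u\sim e^{i\pi/3}(z-2)^{1/3}$ as $z\to2$. Consequently,
\[
p(x)\sim\frac{\sqrt3}{8\pi}|x-2|^{1/3}\quad(x\to2),\qquad p_n(2)-p(2)\sim\frac1{4\pi}n^{-1/4}\quad(n\to\infty).
\]
\end{rem}

\begin{rem}\label{rem:stolz}
In \cite[Theorem 2.3]{BHWZ}, the measures $\nu_n$ need not be convolutions. It is assumed instead that $\nu$ is $\boxplus$-infinitely divisible and that $\varphi_{\nu_n}$ eventually continues, with nonpositive imaginary part, to each angle $\{x+iy:y\ge\max(\beta,\alpha|x|)\}$ with $\alpha,\beta>0$. This does not imply the global conclusion. Let $\gamma$ be the standard semicircular law and $\gamma_\varepsilon=(1-\varepsilon)\gamma+\varepsilon\delta_3$. For large $u$,
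\[
F_{\gamma_\varepsilon}(u+1/u)=u\Big(1+\varepsilon\frac{3u-1}{u^2-3u+1}\Big)^{-1}.
\]
The right-hand side is $u+O(\varepsilon)$, uniformly outside any neighborhood of $[0,3]$. By Rouch\'e's theorem, it has an inverse with the same property. Outside such a neighborhood we therefore have $\varphi_{\gamma_\varepsilon}(w)=1/w+e(w)$, where $e=O(\varepsilon)$ is analytic and $e(\infty)$ is real. The Schwarz lemma at infinity gives $\Im e(w)=O(\varepsilon/|w|)$. Hence $\Im\varphi_{\gamma_\varepsilon}<0$ on any given angle when $\varepsilon$ is small. Yet $\gamma_\varepsilon$ has an atom at $3$, while $Z_\gamma$ is empty.
\end{rem}

\section{Multiplicative convolution on the half-line}\label{sec:half}

For a measure $\mu\ne\delta_0$ on $\RR_+=[0,\infty)$ and $z\in\CC\setminus\RR_+$, put
\[
\psi_\mu(z)=\int\frac{zt}{1-zt}\,d\mu(t),\qquad\eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad f_\mu(z)=\frac{\eta_\mu(z)}z.
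\]
Boundary values on $(0,\infty)$ are taken from $\HH$. Where $\psi_\mu$ has a finite continuous extension, $\mu$ has density $\pi^{-1}\Im\psi_\mu(1/x)$ relative to $dx/x$. The function $\eta_\mu$ maps $\HH$ to $\HH$, and $f_\mu(w)=-\overline{h_\mu(1/\overline w)}$ for $w\in\HH$. So, if $\mu$ is nondegenerate,
\begin{equation}\label{eq:arg}
0<\arg f_\mu(w)<\pi-\arg w,\qquad w\in\HH.
\end{equation}
By \cite[Lemma 2.2]{BWZ2}, there are $\gamma\ge0$ and a positive measure $\lambda$ on $(0,\infty)$ such that
\begin{equation}\label{eq:stieltjes}
f_\mu(w)=\gamma+\int\frac{d\lambda(t)}{t-w}.
\end{equation}
Given $\rho_1,\rho_2\ne\delta_0$, write $f_j=f_{\rho_j}$ and $\eta=\eta_{\rho_1\boxtimes\rho_2}$. The subordination theorem \cite{Bi98,BB07} provides functions $\omega_1,\omega_2$, themselves $\eta$-transforms of measures on $\RR_+$, such that
\begin{equation}\label{eq:submult}
\eta=\eta_{\rho_j}\circ\omega_j=\frac{\omega_1\omega_2}z,\qquad\omega_2=zf_1(\omega_1),\qquad\omega_1=zf_2(\omega_2).
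\end{equation}

Let $L_\times(\mu,\mu')$ be the L\'evy distance between the functions $s\mapsto\mu([0,e^s])$ and $s\mapsto\mu'([0,e^s])$. If $\mu(\{0\})=0$, weak convergence to $\mu$ is equivalent to convergence in $L_\times$. We define regular pairs, negligible sequences, and dominated arrays as before, with $L_\times$, $\delta_1$, and dilations in place of $L$, $\delta_0$, and translations. Regular pairs and all limits are required to have no atom at $0$. The entries of an array may have one.

\begin{prop}\label{prop:half}
Every regular pair $(\mu_1,\mu_2)$ has a neighborhood $\mathcal U$ and a constant $C$ such that, for $(\rho_1,\rho_2)\in\mathcal U$,
\[
r\,\eta_{\rho_1\boxtimes\rho_2}^\#(re^{i\theta})\le C\theta^{-2/3},\qquad r>0,\quad0<\theta\le\pi/2.
\]
\end{prop}

\begin{proof}
If not, there are sequences of pairs $(\rho_1,\rho_2)\to(\mu_1,\mu_2)$ and of points $z=re^{i\theta}$ such that
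\begin{equation}\label{eq:contra}
\theta^{2/3}r\,\eta^\#(z)\to\infty.
\end{equation}
We omit the index of the sequence, evaluate $\eta$ and $\omega_j$ at $z$, and pass to subsequences freely. By \eqref{eq:SP1}, $r\eta^\#\le\tau(\eta)/\sin\theta$. Hence
\begin{equation}\label{eq:large}
\tau(\eta)/\theta^{1/3}\to\infty,\qquad\text{and in particular}\qquad\theta\to0.
\end{equation}

By \eqref{eq:arg} and \eqref{eq:submult}, the sector $\Omega=\{w:\theta<\arg w<\pi\}$ contains $\omega_1$ and $\omega_2$, and it is invariant under the maps $T_j(w)=zf_j(w)$. The function $\kappa(w)=(e^{-i\theta}w)^{\pi/(\pi-\theta)}$ maps $\Omega$ conformally onto $\HH$, and
\begin{equation}\label{eq:kappa}
\sup_{w\in\Omega}\chi(\kappa(w),w)=O(\theta).
\end{equation}
Indeed, $\kappa$ changes arguments by at most $\theta$. For moduli $s\le1$ we use $0\le s-s^a\le a-1$, valid for $a\ge1$, and moduli $s>1$ are handled by inversion. Put
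\[
\wt T_j=\kappa\circ T_j\circ\kappa^{-1},\qquad\wt\omega_j=\kappa(\omega_j),\qquad D=1-T_1'(\omega_1)T_2'(\omega_2).
\]
Then $\wt T_1(\wt\omega_1)=\wt\omega_2$ and $\wt T_2(\wt\omega_2)=\wt\omega_1$. The self-map $\Phi=\wt T_2\circ\wt T_1$ of $\HH$ fixes $\wt\omega_1$, and $D=1-\Phi'(\wt\omega_1)$. We may assume that $r$ has a limit in $[0,\infty]$.

\smallskip
\emph{Case 1: $r\to x\in(0,\infty)$.} Here $\wt T_j\to xf_{\mu_j}$ locally uniformly on $\HH$. Suppose that the limit of $\Phi$ is the identity. Then $f_{\mu_1}$ is an automorphism, so $\mu_1$ is a two-point measure. If its atoms are $s,t>0$ and its mean is $m$, then
\[
f_{\mu_1}(w)=\frac{m-stw}{1-(s+t-m)w},\qquad xf_{\mu_2}(xw)=f_{\mu_1}^{-1}(w)=\frac1{st}f_{\mu_1}\Big(\frac w{st}\Big).
\]
Since $f_{\mu\boxtimes\delta_a}(w)=af_\mu(aw)$, the measure $\mu_2$ is a dilate of $\mu_1$, contrary to regularity. Lemma \ref{lem:fixed} and \eqref{eq:SP3} now give
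\begin{equation}\label{eq:case1}
|D|\ge c\,\tau(\wt\omega_1)^2,\qquad c\,\tau(\wt\omega_1)\le\tau(\wt\omega_2)\le C\tau(\wt\omega_1).
\end{equation}

We show next that $\omega_1^\#(z)=O(\theta^{-2/3})$. For terms with $\tau(\wt\omega_1)\le\theta^{1/3}$, this follows from \eqref{eq:SP1} and \eqref{eq:kappa}. For the other terms, \eqref{eq:kappa} and \eqref{eq:case1} show that $\tau(e^{-i\theta}\omega_1)$ and $\tau(\omega_2)$ are comparable. Applying \eqref{eq:SP1} to $rf_2$, we obtain
\[
|T_2'(\omega_2)|\frac{1+|\omega_2|^2}{1+|\omega_1|^2}\le\frac{\tau(e^{-i\theta}\omega_1)}{\tau(\omega_2)}\le C.
\]
Differentiation of \eqref{eq:submult} gives $zD\omega_1'=\omega_1+T_2'(\omega_2)\omega_2$. Thus $\omega_1^\#\le C/|D|\le C\theta^{-2/3}$. The same bound holds for $\omega_2^\#$.

The pair $(\omega_1,\omega_2)$ cannot accumulate at $(0,\infty)$. Indeed, \eqref{eq:SP2} for $\wt T_1$ and \eqref{eq:case1} give
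\[
\frac{|\wt T_1(w)-\overline{\wt\omega_2}|^2}{(1+|\wt\omega_2|^2)\,\Im\wt T_1(w)}\le C\frac{|w-\overline{\wt\omega_1}|^2}{(1+|\wt\omega_1|^2)\,\Im w},\qquad w\in\HH.
\]
With $w=iy$, the limit would give $|\eta_{\mu_1}(iy)|\ge y\,\Im f_{\mu_1}(iy)\ge1/(Cx)$ for all $y>0$. But $\eta_{\mu_1}(iy)\to0$ as $y\downarrow0$. The point $(\infty,0)$ is excluded in the same way. Away from these two points, multiplication is a smooth map from the product of two Riemann spheres to the sphere. Therefore $\eta=\omega_1\omega_2/z$ satisfies $\eta^\#=O(\theta^{-2/3})$, contrary to \eqref{eq:contra}.

\smallskip
\emph{Case 2: $r\to0$.} Put $u=f_1(\kappa^{-1}(i))$. Then $u\to f_{\mu_1}(i)\in\HH$, so $zu$ tends to $0$ nontangentially. By tightness, $\Phi(i)=\kappa(\eta_{\rho_2}(zu)/u)\to0$. Inequality \eqref{eq:SP2} gives $|\Phi(i)-\overline{\wt\omega_1}|^2\le\Im\Phi(i)\,|i-\overline{\wt\omega_1}|^2$. Hence $\omega_1\to0$, and likewise $\omega_2\to0$.

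Represent $f_j$ by $(\gamma_j,\lambda_j)$ as in \eqref{eq:stieltjes}. The numbers $\gamma_j+\int(1+t)^{-1}d\lambda_j(t)=f_j(-1)$ are bounded. Set
\[
\Lambda_j=\frac{\Im f_j(\omega_j)}{\Im\omega_j}=\int\frac{d\lambda_j(t)}{|t-\omega_j|^2},\qquad M_j=\frac{\Im\eta}{\Im\omega_j}=\gamma_j+\int\frac{t\,d\lambda_j(t)}{|t-\omega_j|^2},
\]
and $I_j=\Lambda_j|\omega_j/f_j(\omega_j)|$. If $\alpha_j=\arg\omega_j$, then $\arg\eta=\alpha_1+\alpha_2-\theta$, and
\[
\Theta:=I_1I_2=r^2\Lambda_1\Lambda_2=\frac{\sin(\alpha_1-\theta)\sin(\alpha_2-\theta)}{\sin\alpha_1\sin\alpha_2}=1-\frac{\sin\theta\,\sin\arg\eta}{\sin\alpha_1\sin\alpha_2}\le1.
\]
By \eqref{eq:SP3}, $\Lambda_j\ge c|f_j(\omega_j)|^2$, so $I_j\ge c|\eta|$ for $j=1,2$. Since $I_1I_2\le1$, the numbers $|\eta|$, $|\eta|I_1$, and $|\eta|I_2$ are bounded. Put $g_j=\omega_jf_j'(\omega_j)/f_j(\omega_j)$, so that $|g_j|\le I_j$. Logarithmic differentiation of \eqref{eq:submult} gives
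\[
|zD\eta'|=|\eta(1+g_1)(1+g_2)|\le C.
\]
In view of \eqref{eq:large}, we will contradict \eqref{eq:contra} by proving that, along a subsequence,
\begin{equation}\label{eq:goal}
|D|\ge c(\Im\eta)^2.
\end{equation}
If $M_1$ is bounded, then $\tau(\wt\omega_1)\ge c\,\Im\eta$ by \eqref{eq:large} and \eqref{eq:kappa}, and Lemma \ref{lem:fixed} with $w=i$ gives \eqref{eq:goal}. The case of bounded $M_2$ is symmetric. So assume that $M_1,M_2\to\infty$.

Introduce the probability measures $dP_j(t)=\Lambda_j^{-1}|t-\omega_j|^{-2}d\lambda_j(t)$, their product $P$, and the function $W=z(t_1-\overline{\omega_1})(t_2-\overline{\omega_2})$. By \eqref{eq:stieltjes}, $1-D=\Theta\int W^2|W|^{-2}dP$. Therefore
\begin{equation}\label{eq:ReD}
\Re D=1-\Theta+2\Theta\int\frac{(\Im W)^2}{|W|^2}\,dP.
\end{equation}
Expanding $W$ and using \eqref{eq:submult}, we find that
\begin{align*}
\Im W&=t_1t_2\Im z+r^2\big(t_1\Im f_1(\omega_1)+t_2\Im f_2(\omega_2)-\Im\eta\big)\\
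&\ge r^2\,\Im\eta\,\Big(\frac{\Lambda_1t_1}{M_1}+\frac{\Lambda_2t_2}{M_2}-1\Big).
\end{align*}
Since $\omega_j\to0$, the quantity $\gamma_j+\int_{t>1}t|t-\omega_j|^{-2}d\lambda_j(t)$ is bounded. It follows that $(\Lambda_j/M_j)\int_{(0,1]}t\,dP_j\to1$. In particular $\Lambda_j\to\infty$, and so $P_j((0,1])\to1$. On $Q=(0,1]^2$ we thus have, eventually,
\[
\int_Q\Im W\,dP\ge\frac{r^2\,\Im\eta}2,\qquad\int_Q|W|^2\,dP=\frac{r^2\lambda_1((0,1])\lambda_2((0,1])}{\Lambda_1\Lambda_2}\le\frac{Cr^4}\Theta.
\]
The Schwarz inequality and \eqref{eq:ReD} give $\Re D\ge1-\Theta+c\,\Theta^2(\Im\eta)^2$. Since $\eta$ is bounded, \eqref{eq:goal} follows.

\smallskip
\emph{Case 3: $r\to\infty$.} The operation $\boxtimes$ is weakly continuous on measures other than $\delta_0$ \cite{BV93}. We may therefore move any atom of $\rho_j$ at $0$ to a sufficiently small positive point while preserving \eqref{eq:contra}. Let $\check\rho$ denote the image of $\rho$ under $t\mapsto1/t$. This operation commutes with $\boxtimes$, preserves regularity, and satisfies $\eta_{\check\rho}(1/\overline z)=1/\overline{\eta_\rho(z)}$. Hence \eqref{eq:contra} holds for $(\check\rho_1,\check\rho_2)$ at the points $1/\overline z$, which Case 2 rules out.
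\end{proof}

\begin{thm}\label{thm:half}
Let $\{\mu_{n,\ell}\}$ be an array of measures on $\RR_+$ that is not dominated. Suppose that $\nu_n=\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ converges to a measure $\nu$ with $\nu(\{0\})=0$. Then $Z_\nu=\{x>0:\psi_\nu(1/x)=\infty\}$ is finite. Let $E$ be relatively closed in $(0,\infty)$ and disjoint from $Z_\nu$. For large $n$, the measures $\nu_n$ and $\nu$ are absolutely continuous near $E$, with continuous densities $q_n$ and $q$ relative to $dx/x$ such that
\[
|q_n(x)-q_n(x')|\le C_E|\log(x/x')|^{1/3},\qquad|q_n(x)-q(x)|\le C_E\,L_\times(\nu_n,\nu)^{1/4}
\]
for $x,x'\in E$. On a compact interval in $E$ where $q>0$, the densities are eventually real-analytic and all their derivatives converge uniformly.
\end{thm}

\begin{proof}
We first check (P1)--(P3). Property (P1) is in \cite{BV93}. Property (P3) follows as before, because each nonzero atom of $\mu_1\boxtimes\mu_2$ has the form $ab$, with mass $\mu_1(\{a\})+\mu_2(\{b\})-1$ \cite{Bel03}.

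For (P2), suppose that $\sigma_n=\rho_n\boxtimes\rho_n'$ converges to a measure with no atom at $0$, and fix $\varepsilon<1/8$. Choose $s\in(0,1)$ such that $\psi_{\sigma_n}(-s)>-\varepsilon$ and $\psi_{\sigma_n}(-1/s)<-1+\varepsilon$ for large $n$. Put $a=-\omega_1(-s)$ and $b=-\omega_1(-1/s)$. Since $\psi_{\sigma_n}=\psi_{\rho_n}\circ\omega_1$, we get $\rho_n([1/b,1/a])\ge1-4\varepsilon$. Moreover, $|\omega_2(-s)|\le|\omega_2(-1/s)|$, so \eqref{eq:submult} gives
\[
\frac ba\le\frac{\eta_{\sigma_n}(-1/s)}{s^2\,\eta_{\sigma_n}(-s)},
\]
which is bounded. Dilating $\rho_n$ to have median $1$ proves (P2).

The proof of Lemma \ref{lem:split} now applies. By Proposition \ref{prop:half}, the functions $\zeta\mapsto\psi_\nu(e^\zeta)$ and, for large $n$, $\zeta\mapsto\psi_{\nu_n}(e^\zeta)$ have spherical derivatives at most $C(\Im\zeta)^{-2/3}$ for $0<\Im\zeta\le\pi/2$. As in Lemma \ref{lem:holder}, they are uniformly H\"older continuous of order $1/3$, relative to $\chi$, on the closed strip. In particular, $\psi_\nu(x)$ tends to $0$ as $x\to0$ and to $-1$ as $x\to\infty$, since these are its limits along every ray in $\HH$.

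Put $L=L_\times(\nu_n,\nu)$ and $z=re^{i\theta}$. We use \eqref{eq:parts} in the variable $s=\log t$, with $K(s)=ze^s/(1-ze^s)$. Mass at $s=-\infty$ does not affect the integration by parts. Here $k=|K'|=1/(2\cosh(s+\log r)-2\cos\theta)$, so
\[
|k'|\le\frac k{\sin\theta},\qquad\int k\,ds\le\frac\pi{\sin\theta},\qquad\int k(\log t)\,d\nu(t)=\frac{\Im\psi_\nu(z)}{\sin\theta}.
\]
Hence $\chi(\psi_{\nu_n}(z),\psi_\nu(z))\le CL/\sin\theta$ when $\sin\theta\ge L$. The choice $\theta=L^{3/4}$ gives $\chi(\psi_{\nu_n}(r),\psi_\nu(r))\le CL^{1/4}$ for all $r>0$. The estimates on $E$ follow as in Theorem \ref{thm:add}.

Write $\nu=\mu_1\boxtimes\mu_2$ with $(\mu_1,\mu_2)$ regular. Let $z\to1/x$ in $\HH$ along a sequence for which $(\omega_1,\omega_2)$ has a limit $(w_1,w_2)$. The estimates of Case 1 above used only the convergence of $z$ to a positive number. So \eqref{eq:case1} holds, $(w_1,w_2)$ is neither $(0,\infty)$ nor $(\infty,0)$, and $\eta_\nu(1/x)=xw_1w_2$.

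Suppose that $x\in Z_\nu$, that is, $\eta_\nu(1/x)=1$. Since $\alpha_j\le\arg\eta_\nu\to0$, we have $w_j=1/a_j$ with $a_j>0$ and $a_1a_2=x$. The function $X(t)=\omega_jt/(1-\omega_jt)$ stays bounded outside any neighborhood of $a_j$. It satisfies $|X|\le1+|X(1+X)|^{1/2}$ and
\[
\int X\,d\mu_j=\psi_\nu,\qquad\int|X(1+X)|\,d\mu_j=\frac{\Im\psi_\nu}{\sin\alpha_j}=\frac{\sin\arg\eta_\nu}{\sin\alpha_j}\,|\psi_\nu(1+\psi_\nu)|.
\]
As in Lemma \ref{lem:bulk}(1), the Schwarz inequality gives $\mu_j(\{a_j\})\ge\limsup(\alpha_j/\arg\eta_\nu)$. Since $\alpha_1+\alpha_2\ge\arg\eta_\nu$, these two masses add up to at least one. Hence $Z_\nu$ is finite.

Suppose instead that $q(x)>0$, so $xw_1w_2\in\HH$. By \eqref{eq:case1}, both $w_j$ belong to $\HH$, and the limit of $D$ is nonzero. The proof of Lemma \ref{lem:bulk}(2) then applies at $(1/x,w_1)$ to $\Phi(z,w)=zf_{\mu_2}(zf_{\mu_1}(w))$, with uniqueness of fixed points taken in the sector $\Omega$. This proves the last assertion.
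\end{proof}

\begin{cor}
Let $\{\mu_{n,\ell}\}$ be an array on $\RR_+$ with $\max_\ell L_\times(\mu_{n,\ell},\delta_1)\to0$, and let $c_n>0$. If $\nu_n=\delta_{c_n}\boxtimes\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ converges to a nondegenerate measure $\nu$ on $\RR_+$, then the conclusions of Theorem \ref{thm:half} hold, and $Z_\nu$ has at most one point.
\end{cor}

\begin{proof}
The limit is $\boxtimes$-infinitely divisible \cite{BB08}. Hence $\nu(\{0\})=0$ and $\eta_\nu$ is injective on $(0,\infty)$; see \cite[Section 2]{BWZ2}. Domination is excluded as in Corollary \ref{cor:add}.
\end{proof}

\section{Multiplicative convolution on the circle}

For a measure $\mu$ on the unit circle $\TT$, the formulas of Section \ref{sec:half} define $\psi_\mu$, $\eta_\mu$, and $f_\mu$ on the unit disk $\DD$. If $\mu$ is nondegenerate, $f_\mu$ maps $\DD$ to $\DD$. It is an automorphism exactly when $\eta_\mu$ is a Blaschke product of degree two, that is, when $\mu$ is a two-point measure. Where $\eta_\mu$ extends continuously with values different from $1$, the density of $\mu$ relative to Haar measure is
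\[
\Re\frac{1+\eta_\mu(\overline\xi)}{1-\eta_\mu(\overline\xi)},\qquad\xi\in\TT.
\]
Equations \eqref{eq:submult} hold on $\DD$, with $|\omega_j(z)|\le|z|$ \cite{Bi98,BB07}. No assumption on first moments is needed: the general case follows from the case of nonzero first moments by the weak continuity of $\boxtimes$ and Montel's theorem.

For an arc $I$, let $I^\varepsilon$ be its $\varepsilon$-neighborhood in arclength. Let $L_\TT(\mu,\mu')$ be the infimum of those $\varepsilon>0$ for which $\mu(I)\le\mu'(I^\varepsilon)+\varepsilon$ and $\mu'(I)\le\mu(I^\varepsilon)+\varepsilon$ for all arcs $I$. This distance metrizes weak convergence. Regular pairs and dominated arrays are now defined using $L_\TT$ and rotations.

\begin{prop}\label{prop:circle}
Every regular pair $(\mu_1,\mu_2)$ on $\TT$ has a neighborhood $\mathcal U$ and a constant $C$ such that, for $(\rho_1,\rho_2)\in\mathcal U$ and $\eta=\eta_{\rho_1\boxtimes\rho_2}$,
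\[
|\omega_1'(z)|+|\omega_2'(z)|+|\eta'(z)|\le C(1-|z|)^{-2/3},\qquad z\in\DD.
\]
\end{prop}

\begin{proof}
Put $T_j=zf_j$ and $D=1-T_1'(\omega_1)T_2'(\omega_2)$. Choose $\mathcal U$ so that $|f_j(0)|\le1-c$. The Schwarz--Pick lemma gives
\[
1-|T_j(w)|^2\ge\frac{1-|T_j(0)|}{1+|T_j(0)|}(1-|w|^2),\qquad|T_j'(w)|\le\frac{1-|T_j(w)|^2}{1-|w|^2}.
\]
Thus $1-|\omega_1|^2$ and $1-|\omega_2|^2$ are comparable, and $|T_j'(\omega_j)|\le C$.

Suppose that $zf_{\mu_2}(zf_{\mu_1}(w))\equiv w$ for some $z\in\overline\DD$. Then $|z|=1$, and $f_{\mu_1}(w)=\xi(a-w)/(1-\overline aw)$ for some $\xi\in\TT$ and $a\in\DD$. Moreover,
\[
zf_{\mu_2}(zw)=f_{\mu_1}^{-1}(w)=\overline\xi f_{\mu_1}(\overline\xi w).
\]
So $\mu_2$ is a rotation of the two-point measure $\mu_1$, contrary to regularity. By Remark \ref{rem:fixed} and the compactness of $\overline\DD$, we can therefore shrink $\mathcal U$ so that
\begin{equation}\label{eq:Dcircle}
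|D|\ge c(1-|\omega_j|^2)^2,\qquad z\in\DD,\quad j=1,2.
\end{equation}
Since $D\omega_1'=f_2(\omega_2)+T_2'(\omega_2)f_1(\omega_1)$, we obtain $|\omega_1'|(1-|\omega_1|^2)^2\le C$. Together with $|\omega_1'|\le(1-|\omega_1|^2)/(1-|z|^2)$, this gives $|\omega_1'|^3\le C(1-|z|)^{-2}$. The same holds for $\omega_2$. Finally, $|\eta'|\le|\omega_1'|+|\omega_2'|+1$, because $\eta=\omega_1\omega_2/z$ and $|\omega_j|\le|z|$.
\end{proof}

\begin{thm}\label{thm:circle}
Let $\{\mu_{n,\ell}\}$ be an array of measures on $\TT$ that is not dominated, and suppose that $\nu_n=\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ converges to $\nu$. Then $Z_\nu=\{\xi\in\TT:\eta_\nu(\overline\xi)=1\}$ is finite. Let $E\subset\TT$ be closed and disjoint from $Z_\nu$. For large $n$, the measures $\nu_n$ and $\nu$ are absolutely continuous near $E$, with continuous densities $p_n$ and $p$ such that
\[
|p_n(\xi)-p_n(\xi')|\le C_E|\xi-\xi'|^{1/3},\qquad|p_n(\xi)-p(\xi)|\le C_E\,L_\TT(\nu_n,\nu)^{1/4}
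\]
for $\xi,\xi'\in E$. On a closed arc in $E$ where $p>0$, the densities are eventually real-analytic and all their derivatives converge uniformly.
\end{thm}

\begin{proof}
Property (P1) holds because the moments of a convolution are polynomials in those of the factors. Property (P2) holds by compactness, and (P3) follows from the description of atoms in \cite{Bel03}, which has the same form on $\TT$. Thus Lemma \ref{lem:split} applies. By Proposition \ref{prop:circle} and the Hardy--Littlewood argument, $\eta_\nu$ and, for large $n$, $\eta_{\nu_n}$ are uniformly H\"older continuous of order $1/3$ on $\overline\DD$.

Put $L=L_\TT(\nu_n,\nu)$. By averaging, some closed arc of length $2L$ has $\nu$-measure at most $L$. Cutting the circle at its midpoint, we obtain \eqref{eq:parts} for periodic functions $K$, with $2L$ in place of $L$ in the first term. Take $K(s)=1/(1-ze^{is})$, where $y=1-|z|\ge L$. Then $|K'(t)|\le4|K'(s)|$ for $|t-s|\le L$, and
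\[
\int_0^{2\pi}|K'|\,ds\le\frac{2\pi}y,\qquad\int|K'|\,d\nu\le\frac{1+2|\psi_\nu(z)|}y.
\]
So $|\psi_{\nu_n}(z)-\psi_\nu(z)|\le C(1+|\psi_\nu(z)|)L/y$. We also have
\[
\eta_{\nu_n}-\eta_\nu=(\psi_{\nu_n}-\psi_\nu)(1-\eta_{\nu_n})(1-\eta_\nu),\qquad|1-\eta_\nu|(1+|\psi_\nu|)\le3,
\]
and therefore $|\eta_{\nu_n}(z)-\eta_\nu(z)|\le CL/y$. The choice $y=L^{3/4}$ gives $|\eta_{\nu_n}-\eta_\nu|\le CL^{1/4}$ on $\TT$. The estimates on $E$ follow from the formula for the density.

Write $\nu=\mu_1\boxtimes\mu_2$ with $(\mu_1,\mu_2)$ regular. Its subordination functions are continuous on $\overline\DD$. If $\xi\in Z_\nu$, then $\omega_j(\overline\xi)=\overline{a_j}$ with $a_j\in\TT$ and $a_1a_2=\xi$. In $\DD$ we have
\[
\int\frac{d\mu_j(t)}{1-\omega_jt}=\frac1{1-\eta_\nu},\qquad\int\frac{d\mu_j(t)}{|1-\omega_jt|^2}=\frac{1-|\eta_\nu|^2}{(1-|\omega_j|^2)\,|1-\eta_\nu|^2},
\]
and $1-|\eta_\nu|^2\le(1-|\omega_1|^2)+(1-|\omega_2|^2)$. As in Lemma \ref{lem:bulk}(1), the Schwarz inequality gives $\mu_1(\{a_1\})+\mu_2(\{a_2\})\ge1$, so $Z_\nu$ is finite. (For earlier results of this kind on multiplicative convolutions, see \cite{BBH2,Ji}.)

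If $p(\xi)>0$, then $|\eta_\nu(\overline\xi)|<1$. Since $1-|\omega_1|^2$ and $1-|\omega_2|^2$ are comparable, both points $\omega_j(\overline\xi)$ lie in $\DD$. By \eqref{eq:Dcircle}, the proof of Lemma \ref{lem:bulk}(2) applies at $(\overline\xi,\omega_1(\overline\xi))$ to $\Phi(z,w)=zf_{\mu_2}(zf_{\mu_1}(w))$. This proves the last assertion.
\end{proof}

\begin{cor}
Let $\{\mu_{n,\ell}\}$ be an array on $\TT$ with $\max_\ell L_\TT(\mu_{n,\ell},\delta_1)\to0$, and let $c_n\in\TT$. If $\nu_n=\delta_{c_n}\boxtimes\mu_{n,1}\boxtimes\cdots\boxtimes\mu_{n,k_n}$ converges to a nondegenerate measure $\nu$, then the conclusions of Theorem \ref{thm:circle} hold, and $Z_\nu$ has at most one point. If $\nu$ is Haar measure, then $\nu_n$ eventually has a real-analytic density $p_n$ on all of $\TT$, and $p_n\to1$ in $C^k(\TT)$ for every $k$.
\end{cor}

\begin{proof}
Domination is excluded as in Corollary \ref{cor:add}. For Haar measure, $\eta_\nu=0$, so $Z_\nu$ is empty and $p=1$. Any other limit is $\boxtimes$-infinitely divisible \cite{BB08} with nonzero first moment, and then $\eta_\nu$ is injective on $\overline\DD$; see \cite[Section 4]{BHWZ}.
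\end{proof}

\end{document}
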